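\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{float,enumitem,booktabs}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\new}{\operatorname{new}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}

\title{The Power of Adaptivity in Vantage Point Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{vantage point selection} problem, we know an $n$-vertex weighted graph with unique shortest paths, but not its edge capacities. A query at a vertex reveals the minimum-capacity edge of each shortest path starting there. An algorithm with $\alpha k$ queries tries to reveal as many edges as the best $k$ queries do. Gao, Wein, and Wu determined the optimal competitive ratio of non-adaptive algorithms, which is $\tilde\Theta(n^{2/3})$ for any constant number of queries, and asked whether adaptive algorithms can do better.

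We show that they can, by a polynomial factor, whenever $2\le\alpha k\le n^{1-\varepsilon}$. The optimal adaptive ratio is $\tilde\Theta(n^{4/7})$ with two queries, and $\tilde\Theta(n^{5/9})$ with any number of queries from three to polylogarithmic. For all $\alpha k\ge3$ we give an algorithm with expected competitive ratio
$$
\tilde O\left(\max\left\{1,\ \frac{\sqrt n}{\alpha\sqrt k},\ \min\left(\frac{n^{4/7}}{\alpha^{10/7}k},\frac{n^{5/9}}{\alpha^{4/3}k^{5/6}}\right)\right\}\right).
$$
We prove that this is also optimal whenever $\alpha^{12}k^{21}\ge n^2$. For the remaining parameters it is within a factor $\tilde O(\min\{(\alpha k)^4,n^{1/99}\})$ of optimal.
\end{abstract}

\section{Introduction}

The \emph{vantage point selection} problem of Ashvinkumar, Chowdhury, Gao, Goswami, Mitchell, and Polishchuk~\cite{ACG} asks where to probe a network whose topology is known and whose capacities are not. We are given an undirected weighted graph in which shortest paths are unique, and whose edges carry distinct hidden \emph{capacities}. A \emph{query} at a vertex $v$ reveals the minimum-capacity edge, or \emph{bottleneck}, of every shortest path that starts at $v$. The benchmark is the largest number of edges that $k$ queries can reveal. An algorithm gets $\alpha k$ queries, and its \emph{competitive ratio} is the benchmark divided by the expected number of edges it reveals, in the worst case over inputs. This paper concerns \emph{adaptive} algorithms, which see each answer before choosing the next query.

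\paragraph{Motivation}
The problem models Internet measurement, where access to a probing site is the scarce resource~\cite{ACG}. Measurements can usually be taken one after another, and the worst-case model of~\cite{ACG} allows this. It is therefore natural to ask how much the early measurements can say about where to probe next.

\paragraph{Prior Work}$ $\\
\textbf{Few-query setting.}
Gao, Wein, and Wu~\cite{GWW} showed that the optimal ratio for one query is $\tilde\Theta(n^{2/3})$, where the tilde hides polylogarithmic factors. The same ratio is optimal for polylogarithmically many non-adaptive queries. The best lower bound for two or more adaptive queries was $\tilde\Omega(\sqrt n)$~\cite{ACG}, and no better algorithm was known.

\begin{center}
\emph{Question: Can a few adaptive queries beat $n^{2/3}$? Can they reach $\sqrt n$?}
\end{center}

\noindent\textbf{General multi-query setting.}
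The main theorem of~\cite{GWW} states that the optimal non-adaptive ratio is
\begin{equation}\label{eq:na}
\tilde\Theta\left(\min\left\{\frac n{\alpha k},\max\left(\sqrt{\frac n\alpha},\frac{n^{2/3}}{\alpha k^{1/3}}\right)\right\}\right).
\end{equation}
This was also the best upper bound for adaptive algorithms on general graphs. In the other direction, Ashvinkumar et al.~\cite{ACG} proved that for $1\le k\le n$, every randomized adaptive algorithm has ratio
\begin{equation}\label{eq:tree}
\Omega\left(\frac{\sqrt{n/k}}{\alpha\,(1+\log(n/k))}\right).
\end{equation}
They showed that this is tight for trees, up to the logarithm, when $\alpha\le\sqrt{n/k}$, and asked whether a superconstant lower bound holds for larger $\alpha$. Gao, Wein, and Wu left open whether adaptivity can improve on~\eqref{eq:na}.

\begin{center}
\emph{Question: Where between \eqref{eq:tree} and \eqref{eq:na} does the optimal adaptive ratio lie?}
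\end{center}

\noindent\textbf{Related techniques.}
We use two ideas from~\cite{GWW}: counting the pairs with a given bottleneck by their endpoints, and adding shortcut trees to a hard instance. Hiding a path with monotone capacities among many paths is from~\cite{ACG}. Our hubs are a variant of 2-hop covers~\cite{CHKZ}, and we compute them by linear programming, as in~\cite{AMO}. Our amplification step adapts the sample-and-filter method from submodular maximization~\cite{KMVV,BS}. Searching for a high-degree vertex among the neighbors of random vertices is a familiar idea; see~\cite{BK}.

\subsection{Our Results}

Let $\beta^*=\beta^*(n,k,\alpha)$ be the best competitive ratio of a randomized adaptive algorithm on $n$-vertex graphs with unique shortest paths. We begin with few queries. The second and third queries each lower the exponent, and then it stops at a value strictly above $1/2$.

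\begin{theorem}\label{thm:few}
If $\alpha k=2$, then $\beta^*=\tilde\Theta(n^{4/7})$. If $3\le\alpha k\le\log^{O(1)}n$, then $\beta^*=\tilde\Theta(n^{5/9})$.
\end{theorem}

Our main theorem treats all larger budgets.

\begin{theorem}\label{thm:main}
For all positive integers $\alpha,k$ with $3\le\alpha k\le n$, there is a randomized adaptive algorithm with expected polynomial running time and competitive ratio
\begin{equation}\label{eq:main}
\tilde O\left(\max\left\{1,\ \frac{\sqrt n}{\alpha\sqrt k},\ \min\left(\frac{n^{4/7}}{\alpha^{10/7}k},\frac{n^{5/9}}{\alpha^{4/3}k^{5/6}}\right)\right\}\right).
\end{equation}
If $\alpha^{12}k^{21}\ge n^2$, this equals $\beta^*$ up to polylogarithmic factors. Otherwise it is within a factor $\tilde O(\min\{(\alpha k)^4,n^{1/99}\})$ of $\beta^*$.
\end{theorem}

These upper bounds are polynomially smaller than~\eqref{eq:na} whenever $2\le\alpha k\le n^{1-\varepsilon}$, which answers the question of~\cite{GWW}. The following table lists some optimal ratios, with polylogarithmic factors suppressed.

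\begin{center}
\begin{tabular}{l|cc}
\toprule
parameters & non-adaptive~\cite{GWW} & adaptive\\
\midrule
$\alpha k=2$ & $n^{2/3}$ & $n^{4/7}$\\
$\alpha k=3$ & $n^{2/3}$ & $n^{5/9}$\\
$\alpha=1$, \ $n^{2/21}\le k\le n^{1/7}$ & $n^{2/3}/k^{1/3}$ & $n^{4/7}/k$\\
$\alpha=1$, \ $k\ge n^{1/7}$ & $\min\{n^{2/3}/k^{1/3},\,n/k\}$ & $\sqrt{n/k}$\\
$k=1$, \ $\alpha=\sqrt n$ & $n^{1/4}$ & $1$\\
\bottomrule
\end{tabular}
\end{center}

Our bounds also locate the point at which general graphs become as easy as trees. The ratio is $\tilde\Theta(\max\{1,\sqrt{n/k}/\alpha\})$ if $\alpha^6k^7\ge n$, and it is polynomially larger than this if $\alpha^6k^7\le n^{1-\varepsilon}$ (see \Cref{thm:lb}). In particular, it is polylogarithmic for $\alpha\ge\sqrt{n/k}$. This answers the question of~\cite{ACG} for randomized algorithms, up to polylogarithmic factors.

We do not determine the exact exponent when $\alpha k$ is a small power of $n$ and $\alpha^{12}k^{21}<n^2$. Closing the remaining gap of at most $n^{1/99}$ there is an open problem.

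\section{Technical Overview}

\subsection{Algorithm}

Consider $k=1$ and a constant budget, and ignore logarithms. Say that $u$ \emph{sees} $v$ if the bottleneck of the path from $u$ to $v$ is its last edge. A vertex reveals as many edges as it sees vertices. The source of our gain is that a query at $v$ also identifies the set $N(v)$ of vertices that see $v$.

Suppose the optimal vertex $u^*$ sees $D=pn$ vertices, and none of our strategies reveals more than $\tau=D/\rho$ edges in expectation. Write $\rho^2=xn$. We bound $x$ by bounding $p$ from both sides.

\paragraph{Upper bounds on $p$.}
A random vertex $v$ is seen by $u^*$ with probability $p$. For a typical such $v$ we have $|N(v)|\le n/\rho$, since otherwise a uniform query would do well. Querying $v$ and then a random vertex of $N(v)$ thus finds $u^*$ with probability at least $p\rho/n$. This must be at most $1/\rho$, so $p\rho^2\le n$. With three queries we can sample from $N(v)\cap N(v')$, which shows that $p^2\rho\le1$ or $(p\rho)^3\le n$.

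\paragraph{A lower bound on $p$.}
If random queries reveal few edges, then there is a set $S$ of $\tau^2/p$ \emph{hubs} such that each vertex reaches most targets through $\tau$ of them. A typical $v$ seen by $u^*$ is then seen by a hub that sees $D/\tau$ vertices. Also, $|N(v)\cap S|\le|S|/\rho$. Sampling from $N(v)\cap S$ now forces $p\rho\ge x^3$. Together these bounds give $x\le n^{1/7}$ with two queries and $x\le n^{1/9}$ with three.

\paragraph{Larger budgets.}
With more queries we sample in batches, and we can afford to identify the right hub before searching for $u^*$ behind it. A new difficulty is that several optimal vertices may see the same target through different edges. We remove it with an amplification procedure: once a set of targets is known, we can reveal about as many edges entering it as the optimum does.

\subsection{Lower Bound}

The hard instance mirrors the algorithm. A hidden \emph{source} reaches $\tau$ \emph{gates}, each gate reaches $x$ \emph{blocks}, and each of these blocks starts a long path of decreasing capacities. An algorithm that finds such a block learns only a list of gates, one of which is correct. An algorithm that finds a correct gate learns only a set of sources, one of which is correct. Every other gate also points to a set of sources, chosen at random, so the correct gates do not stand out.

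Random incidences between sources and gates give our bounds for large budgets. They stop at the exponent $6/11$, because two correct gates identify the source. To reach $5/9$ we take the sources to be symmetric $3\times3$ matrices $M$, and we let a correct gate disclose one product $Ma$. Two such products leave many candidates, and symmetry prevents a query from testing many of them at once.

\section{Preliminaries}

Let $G=(V,E)$ be an undirected weighted graph with $n$ vertices, unique shortest paths, and distinct capacities. For distinct $u,v$ in the same component, let $b(u,v)$ be the bottleneck of their shortest path, and let $\pi(u,v)$ be the set of vertices on that path other than $v$. We write $q=\alpha k$. The notation $f\lesssim g$ means $f\le g\log^{O(1)}n$. We assume that $n$ is large, and ``with high probability'' means with probability $1-n^{-C}$ for any desired constant $C$.

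\paragraph{Query model.}
A query at $u$ returns the set $R(u)$ of all edges $b(u,v)$. The capacities are fixed in advance, and each query may depend on the earlier answers. Our algorithm uses only the identities of the revealed edges. Our lower bounds hold even if their capacities are returned too.

\paragraph{Objective.}
Put $R(Q)=\bigcup_{u\in Q}R(u)$ and $\OPT_k=\max_{|Q|\le k}|R(Q)|$. Let $\ALG_q=|R(Q)|$ for the set $Q$ queried by the algorithm. The algorithm has ratio $\beta$ if $\OPT_k\le\beta\,\E[\ALG_q]$ on every input.

\paragraph{Arcs and heads.}
An \emph{arc} is an edge together with one of its endpoints, called its \emph{head}. If $b(u,v)$ is incident to $v$, we say that $u$ \emph{sees} the vertex $v$ and the arc $(b(u,v),v)$. Let $H(Q)$ and $A(Q)$ be the sets of vertices and arcs seen by members of $Q$. Let $N(v)$ be the set of vertices that see $v$.

\begin{lemma}\label{lem:basic}
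\leavevmode
\begin{enumerate}[label=(\alph*),itemsep=0em]
\item $|R(u)|=|A(u)|=|H(u)|$ and $|R(Q)|\le|A(Q)|\le2|R(Q)|$.
\item A query at $v$ determines $A(v)$ and $N(v)$.
\item If $u$ sees $v$, then every vertex of $\pi(u,v)$ sees $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $R(u)$ consists of the edges of the shortest-path tree of $u$ whose capacity is below that of every edge above them. Orienting them away from $u$ gives $A(u)$, which proves (a). The edge $b(u,v)=b(v,u)$ is the last edge of $R(v)$ on the path from $v$ to $u$, which proves (b). Part (c) holds because subpaths of shortest paths are shortest paths.
\end{proof}

We often use the inequality $1-(1-z)^r\ge\frac12\min\{1,rz\}$ for $z\in[0,1]$.

\section{Upper Bound}

This section proves the upper bounds in \Cref{thm:few,thm:main}.

\begin{theorem}\label{thm:ub}
There is a randomized adaptive algorithm with expected polynomial running time whose ratio is $\tilde O(n^{4/7})$ if $q=2$, and is at most~\eqref{eq:main} if $q\ge3$.
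\end{theorem}

\subsection{The Algorithm}

We delete all isolated vertices. If at most $q$ vertices remain, we query them all. Otherwise let
$$r=\max\{1,\lfloor q/(C\log^3n)\rfloor\}$$
for a large constant $C$. A \emph{batch} from a set is a sequence of $r$ independent uniform samples from it. A batch from the empty set is empty.

\subsubsection{Amplifying a Set of Heads}

The first subroutine takes a set $H\subseteq V$ and looks for many arcs with heads in $H$. At any moment, $\new(u)$ denotes the number of arcs of $A(u)$ with heads in $H$ that no query of the current call has seen.

\begin{algorithm}[H]
\caption{\textsc{Amplify}$(H)$}
\begin{algorithmic}[1]
\FOR{each power of two $d\in[|H|/(4r),\,n]$ (do nothing if $H=\emptyset$)}
\STATE $U\gets V$
\FOR{$\lceil\log_2n\rceil+1$ rounds, or until $U=\emptyset$}
\STATE Query $\Theta(r\log n)$ uniform samples from $U$.\label{line:gain}
\STATE Query $\Theta(r\log n)$ uniform samples from $H$. Using \Cref{lem:basic}(b), estimate for every $u\in U$ the value that $\new(u)$ had at the start of this line.\label{line:est}
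\STATE Delete from $U$ every vertex whose estimate is below $3d/4$.
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:amp}
\textsc{Amplify}$(H)$ makes $O(r\log^3n)$ queries. Let $j\le r$, and suppose that some set of at most $j$ vertices sees $M\ge j|H|/r$ arcs with heads in $H$. Then, with probability at least $1/2$, the queries of the call see at least $M/8$ arcs with heads in $H$.
\end{lemma}

For $|Q|\le r$, let $\Psi(Q)$ be the largest number of arcs with heads in $H(Q)$ that any $r$ vertices see. This function is monotone, and $\Psi(Q)\ge|A(Q)|\ge|H(Q)|$. By \Cref{lem:amp} with $j=r$, calling \textsc{Amplify}$(H(Q))$ reveals $\Omega(\Psi(Q))$ edges in expectation. If $r=1$, then $\Psi(Q)=|R(Q)|$, so no call is needed.

\subsubsection{Finding Hubs}

The second subroutine makes no queries. For parameters $D,\sigma\ge1$ with $D\le n$ and a set $T\subseteq V$, let $\mathrm{LP}(T)$ be the following system in nonnegative variables. Here $u\in T$, $h\in V$, and $v\ne u$ is reachable from $u$.
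\begin{gather*}
y_{uv}+\sum_{h\in\pi(u,v)}(f_h+l_{uh})\ge1,\qquad l_{uh}\le s_h,\\
\sum_hf_h\le8r\sigma,\qquad \sum_hs_h\le\frac{128\sigma^2n}D,\qquad \sum_{u,h}l_{uh}\le4\sigma|T|,\qquad \sum_{u,v}y_{uv}\le\frac{D|T|}{16}.
\end{gather*}

\begin{algorithm}[H]
\caption{\textsc{Hubs}$(D,\sigma)$}
\begin{algorithmic}[1]
\STATE $T\gets V$, and record $T$. Let $F$, $S$, and all sets $L(u)$ be empty.
\WHILE{$T\neq\emptyset$ and $\mathrm{LP}(T)$ has a solution}
\STATE $T'\gets\{u\in T\mid\sum_hl_{uh}\le16\sigma\text{ and }\sum_vy_{uv}\le D/4\}$
\STATE For each $h\in V$, draw an independent uniform threshold $\xi_h\in(0,1/(C\log n)]$.
\STATE Add $\{h\mid f_h\ge\xi_h\}$ to $F$ and $\{h\mid s_h\ge\xi_h\}$ to $S$.
\STATE $L(u)\gets\{h\mid l_{uh}\ge\xi_h\}$ for each $u\in T'$.
\STATE $T\gets T\setminus T'$, and record $T$.
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:hubs}
\textsc{Hubs}$(D,\sigma)$ records $O(\log n)$ sets, and $L(u)\subseteq S$ for all $u$.
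\begin{enumerate}[label=(\alph*),itemsep=0em]
\item With high probability, $|F|\lesssim r\sigma$, $|S|\lesssim\sigma^2n/D$, and $|L(u)|\lesssim\sigma$ for all $u$. Moreover, for each $u$ removed from $T$, the set $F\cup L(u)$ meets $\pi(u,v)$ for all but $D/2$ of the reachable vertices $v$.
\item If a batch from each recorded set reveals at most $r\sigma$ edges in expectation, then every vertex is removed from $T$.
\end{enumerate}
\end{lemma}

Part (a) can be checked without queries, so we repeat the rounding until it holds. When $L(u)$ meets $\pi(u,v)$, we fix a vertex $h(u,v)$ in the intersection and call it the \emph{hub} of the pair.

\subsubsection{The Final Algorithm}

Call $v$ \emph{light} for a set $W\subseteq V$ if $|W\cap N(v)|\le|W|/r$. For a queried batch $B$, define
$$
W[B]=\bigcup_v\,(W\cap N(v)),\qquad \wt(W,B)=\sum_v|W\cap N(v)|,
$$
where $v$ ranges over the distinct vertices of $B$ that are light for $W$. Clearly $|W[B]|\le\wt(W,B)$.

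We run \textsc{Hubs}$(D,\sigma)$ for all powers of two $1\le D\le n$ and $1\le\sigma\le2n$. Each run defines the following \emph{strategies}. Here $B$ and $B'$ are independent batches from $V$, and every strategy ends by querying a \emph{final batch} $Q$.

\begin{enumerate}[label=(S\arabic*),itemsep=0.2em]
\item Take $Q$ from $F$, from $S$, or from one of the recorded sets. Each choice is a separate strategy.
\item Query $B$, and take $Q$ from $V[B]$ or from $S[B]$. These are two strategies.
\item (Only if $q\ge3$.) Query $B$ and $B'$, and take $Q$ from $(V[B])[B']$.
\item (Only if $r\ge2$.) Query $B$. For $h\in S[B]$, let $W_h$ be the set of vertices $u$ such that $u\in N(v)$ and $h(u,v)=h$ for some $v\in B$ that is light for $V$. Let $Q$ consist of $r$ independent samples from $S[B]$, where $h$ has probability proportional to $|W_h|+r$.
\item (Only if $r\ge2$.) Run (S4), and call its final batch $Q'$. Run \textsc{Amplify}$(H(Q'))$. Choose $\hat h\in Q'$ to maximize the number of arcs seen in this call whose heads lie in $H(\hat h)$. Take $Q$ from $W_{\hat h}$. If $Q'$ is empty, so is $Q$.
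\end{enumerate}

\begin{algorithm}[H]
\caption{The adaptive algorithm}\label{alg:final}
\begin{algorithmic}[1]
\STATE If $r\ge2$, then with probability $1/2$ run \textsc{Amplify}$(V)$ and stop.
\STATE Run a strategy chosen uniformly from the $O(\log^3n)$ strategies. Let $Q$ be its final batch.
\STATE If $r\ge2$, run \textsc{Amplify}$(H(Q))$.
\end{algorithmic}
\end{algorithm}

By the choice of $r$, the algorithm makes at most $q$ queries. Fix the outputs of \textsc{Hubs}, and let $Y$ be the maximum of $\E[\Psi(Q)]$ over all strategies. Then
\begin{equation}\label{eq:Y}
\E[\ALG_q]\gtrsim Y.
\end{equation}
Every vertex reveals an incident edge, so a batch from $V$ shows that $Y\ge r/4$. Also $Y\le rn$.

\subsection{Competitive Ratio Analysis}

\subsubsection{Proof of \Cref{lem:amp}}

\begin{proof}
The number of queries is clear. Consider the power of two $d\in(M/(4j),M/(2j)]$, which is among those tried. Since $d\ge|H|/(4r)$ and line~\ref{line:est} uses fresh samples, Chernoff bounds apply. With high probability, every round keeps all $u$ with $\new(u)\ge d$ and deletes all $u$ with $\new(u)<d/2$.

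Suppose that in some round, before each query of line~\ref{line:gain}, at least half of $U$ has $\new(u)\ge d/2$. Except with negligible probability, at least $r$ of these queries then gain $d/2$ arcs each. The total is at least $rd/2\ge M/8$.

Otherwise, since the values $\new(u)$ never increase, every round deletes more than half of $U$. Then $U$ becomes empty, and every vertex has $\new(u)<d$. Hence fewer than $jd\le M/2$ of the $M$ arcs remain unseen.
\end{proof}

\subsubsection{Proof of \Cref{lem:hubs}}

\begin{proof}
Markov's inequality gives $|T'|\ge|T|/2$, so there are $O(\log n)$ iterations. The constraint $l_{uh}\le s_h$ gives $L(u)\subseteq S$, and the size bounds follow from Chernoff bounds. For $u\in T'$, at most $D/2$ vertices $v$ have $y_{uv}\ge1/2$. Every other $v$ satisfies $\sum_{h\in\pi(u,v)}\max\{f_h,l_{uh}\}\ge1/4$, so its path is hit with high probability. This proves (a).

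For (b), we show that $\mathrm{LP}(T)$ is feasible for each nonempty recorded $T$. Let $a_e$ and $b_e$ be the fractions of $T$ and of $V$ that reveal $e$. Both sets are recorded, so
$$
\sum_e\min\{1,ra_e\}\le2r\sigma,\qquad\sum_e\min\{1,rb_e\}\le2r\sigma .
$$
Call $e$ \emph{popular} if $\max\{a_e,b_e\}\ge1/r$. There are at most $4r\sigma$ popular edges. Over the other edges, $\sum a_e$ and $\sum b_e$ are each at most $2\sigma$. Put $\theta=D/(32\sigma n)$. Call a non-popular edge \emph{common} if $a_e\ge\theta$, and \emph{rare} otherwise. There are at most $64\sigma^2n/D$ common edges.

Set $f_h=1$ at the endpoints of popular edges, $s_h=1$ at the endpoints of common edges, and $l_{uh}=1$ at the endpoints of common edges in $R(u)$. Set $y_{uv}=1$ if $b(u,v)$ is rare. All other variables are zero. Only the bound on $\sum y_{uv}$ is not immediate. Both $u$ and $v$ reveal $b(u,v)$, so
$$
\sum_{u,v}y_{uv}\le\sum_{e\text{ rare}}a_e|T|\cdot b_en\le2\theta\sigma n|T|=\frac{D|T|}{16}.
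$$
\end{proof}

\subsubsection{Final Analysis}

\paragraph{Regularizing the optimum.}
Since $r\gtrsim k$, some set $Q^*$ of $\min\{k,r\}$ vertices sees $\gtrsim\OPT_k$ arcs. Group the heads dyadically by how many of these arcs enter them. We obtain an integer $\kappa$ and a set $X$ of heads, each entered by between $\kappa$ and $2\kappa$ of the arcs, which together receive $\gtrsim\OPT_k$ arcs.

Assign each of these arcs to one vertex of $Q^*$ that sees it, and group the vertices dyadically by the number of arcs assigned. After discarding some arcs, we have a power of two $D$ and vertices $u_1,\dots,u_K$ with exactly $D$ arcs each, where
$$K\le\min\{k,r\},\qquad KD\gtrsim\OPT_k.$$
Let $X_i\subseteq H(u_i)$ be the set of the $D$ heads of the arcs of $u_i$. Each vertex lies in at most $2\kappa$ of the sets $X_i$. Using $Q^*$ in the definition of $\Psi$ gives
\begin{equation}\label{eq:psi}
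\Psi(Q)\ge\kappa|H(Q)\cap X|\ge\frac12\sum_{i=1}^K|H(Q)\cap X_i|.
\end{equation}
Define
$$
\rho=\frac{KD}Y,\qquad p=\frac{rD}n,\qquad\tau=\frac Yr,\qquad x=\frac{\rho^2r^2}{Kn},\qquad\text{so that}\quad p\rho=\tau x .
$$
By~\eqref{eq:Y}, the ratio is $\lesssim\rho=\sqrt{Knx}/r$.

If $p\ge1$, then $r\ge2$ and $KD\ge Kn/r$. By \Cref{lem:amp} with $j=K$, the call \textsc{Amplify}$(V)$ already achieves ratio $\tilde O(1)$. So assume $p<1$. We are also done if $\rho\lesssim1$ or $x\lesssim1$, by the first two terms of~\eqref{eq:main}. So assume $\rho,x\ge\log^cn$, where $c$ is much larger than all the hidden exponents below. We write $f\ll g$ if $f\lesssim g/\log^cn$. Since $\tau\ge1/4$, we have $p\rho\gg1$.

From now on we use the strategies of \textsc{Hubs}$(D,\sigma)$ with $\tau\le\sigma\le4\tau$. The hypothesis of \Cref{lem:hubs}(b) holds by the definition of $Y$.

\paragraph{A conditioned experiment.}
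Choose $i\in[K]$ uniformly, and condition each of $B$ and $B'$ on meeting $X_i$. Write $\Pr^*$ and $\E^*$ for this experiment. Each conditioning event has probability at least $p/2$. If a strategy uses $j\in\{0,1,2\}$ of the batches $B,B'$, then~\eqref{eq:psi} gives
\begin{equation}\label{eq:star}
\E^*\left[\frac{|H(Q)\cap X_i|}D\right]\le\frac{2(2/p)^j}\rho,\qquad\E^*|H(Q)|\le(2/p)^jY.
\end{equation}
In particular, $\Pr^*[u_i\in Q]=O(1/(p^j\rho))$.

\begin{lemma}\label{lem:filter}
Let $(W,\bar B,j)$ be $(V,B,0)$, $(S,B,0)$, or $(V[B],B',1)$. Let $v$ be the first vertex of $\bar B$ in $X_i$. Then, with the convention $0/0=0$,
$$
{\Pr}^*[v\text{ is not light for }W]=O\left(\frac1{p^j\rho}\right),\qquad
\E^*\left[\frac{\wt(W,\bar B)}{|W|}\right]=O\left(\frac{1+pK}{rp^j\rho}\right).
$$
\end{lemma}

\begin{proof}
Taking a final batch $Q$ from $W$ is a strategy, so~\eqref{eq:star} applies to it. Let
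$$\gamma(z)=\Pr[z\in H(Q)\mid W]\ge\tfrac12\min\{1,\,r|W\cap N(z)|/|W|\}.$$
A vertex that is not light has $\gamma(z)\ge1/2$. Given $i$ and $W$, the vertex $v$ is uniform in $X_i$. This proves the first bound.

Next, $\wt(W,\bar B)/|W|\le\frac2r\sum_{z\in\bar B}\gamma(z)$, where the sum is over distinct vertices. Given $i$ and $W$, a vertex of $X_i$ lies in $\bar B$ with probability at most $2/D$, and any other vertex does so with probability at most $r/n$. By~\eqref{eq:star}, the expectation is at most $\frac2r(2/p)^j(4/\rho+rY/n)$. Finally, $rY/n=pK/\rho$.
\end{proof}

Below, $v$ denotes the first vertex of $B$ in $X_i$.

\paragraph{Step 1: sampling from $V[B]$.}
By \Cref{lem:filter}, with constant probability $u_i\in V[B]$ and $|V[B]|=O((1+pK)n/(r\rho))$. Applying~\eqref{eq:star} to (S2) gives
$$
\min\left\{1,\frac{r^2\rho}{(1+pK)n}\right\}=O\left(\frac1{p\rho}\right).
$$
The minimum is not $1$, since $p\rho\gg1$. Hence $pKx=pr^2\rho^2/n=O(1+pK)$. As $x\gg1$, this gives
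\begin{equation}\label{eq:s1}
pKx=O(1).
\end{equation}
In particular, $pK\le1$.

\paragraph{Step 2: sampling hubs.}
Consider the $KD$ pairs $(u_i,z)$ with $z\in X_i$. If $F$ meets $\pi(u_i,z)$, then a batch from $F$ sees $z$ with probability $\gtrsim1/\tau$, by \Cref{lem:basic}(c). By~\eqref{eq:star}, the fraction of such pairs is $\lesssim\tau/\rho=p/x\ll1$. By \Cref{lem:hubs}, at least a $0.4$ fraction of the pairs therefore have a hub.

For each $i$, the hubs that serve fewer than $D/(10|L(u_i)|)$ pairs of $u_i$ account for at most $D/10$ pairs. So with probability at least $0.3$, the hub $h^*=h(u_i,v)$ exists and sees $\gtrsim D/\tau$ vertices of $X_i$. Let $\mathcal G$ be the event that this happens, that $v$ is light for both $V$ and $S$, and that
$$
\wt(V,B)\lesssim\frac n{r\rho},\qquad|S[B]|\lesssim\frac{\tau^2n}{Dr\rho}=\frac\tau x .
$$
By \Cref{lem:filter} and Markov's inequality, $\Pr^*[\mathcal G]\ge0.2$. On $\mathcal G$ we have $h^*\in S[B]$ and $u_i\in W_{h^*}$. Applying~\eqref{eq:star} to a batch from $S[B]$ gives
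$$
\min\left\{1,\frac{rx}\tau\right\}\cdot\frac1\tau\lesssim\frac1{p\rho}=\frac1{\tau x}.
$$
Since $x\gg1$, we get $\tau\gtrsim rx^2$. Equivalently,
\begin{equation}\label{eq:s2}
p\rho\gtrsim rx^3 .
\end{equation}

\paragraph{Step 3: identifying the hub.}
We claim that
\begin{equation}\label{eq:s3}
pKx\lesssim1/r .
\end{equation}
For $r=1$ this is~\eqref{eq:s1}, so let $r\ge2$ and consider (S5). Put
$$\Lambda=\frac{4000\kappa Y}{pK}=\frac{4000\kappa D}{\tau x},$$
and call $B$ \emph{quiet} if $\E[\Psi(Q')\mid B]\le\Lambda$. Since (S4) is a strategy, an unconditioned batch fails to be quiet with probability at most $Y/\Lambda$.

Let $\nu(B)$ be the number of sets among $X_1,\dots,X_K$ that $B$ meets. The law of $B$ under $\Pr^*$ has density at most $2\nu(B)/(pK)$ with respect to its unconditioned law. The inclusion probabilities in the proof of \Cref{lem:filter} give $\E^*\nu(B)\le4\kappa+pK\le5\kappa$. Splitting according to whether $\nu(B)>100\kappa$,
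$$
{\Pr}^*[B\text{ is not quiet}]\le0.05+\frac{200\kappa}{pK}\cdot\frac Y\Lambda=0.1 .
$$
Thus, with probability at least $0.1$, the event $\mathcal G$ holds and $B$ is quiet. Fix such $i$ and $B$. Then $\Psi(\{h^*\})\gtrsim\kappa D/\tau\gg\Lambda$ by~\eqref{eq:psi}. The total sampling weight satisfies
$$
\Gamma:=\sum_{h\in S[B]}(|W_h|+r)\le\wt(V,B)+r|S[B]|\lesssim\frac n{r\rho}+\frac{r\tau}x .
$$

For each of the $r$ positions of $Q'$, consider the event that this position holds $h^*$ and the remaining samples $Q''$ satisfy $\Psi(Q'')\le2\Lambda$. By independence and Markov's inequality, its probability is at least $(|W_{h^*}|+r)/(2\Gamma)$. These $r$ events are disjoint, because each of them implies $h^*\notin Q''$.

Suppose one of them occurs. With probability at least $1/2$, the call \textsc{Amplify}$(H(Q'))$ sees at least $\Psi(\{h^*\})/8$ arcs with heads in $H(Q')$. It makes $O(r\log^3n)$ queries, so only $O(\Lambda\log^3n)$ of these arcs have heads in $H(Q'')$. The others have heads in $H(h^*)$, and hence $\hat h=h^*$. The final batch then contains $u_i$ with probability at least $r/(2(|W_{h^*}|+r))$.

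Altogether, $u_i\in Q$ with probability $\Omega(r^2/\Gamma)$. By~\eqref{eq:star},
$$
r^2p\rho\lesssim\frac n{r\rho}+\frac{r\tau}x .
$$
The last term is negligible compared with $r^2p\rho=r^2\tau x$. So $r^3p\rho^2\lesssim n$, which is~\eqref{eq:s3}.

Now~\eqref{eq:s2} and~\eqref{eq:s3} give $\rho\gtrsim r^2Kx^4$. Squaring and substituting $\rho^2=Knx/r^2$, we obtain
\begin{equation}\label{eq:x7}
x^7\lesssim\frac n{Kr^6}.
\end{equation}
We have not used (S3). For $q=2$ we have $r=K=1$, so this proves $\rho\lesssim n^{4/7}$.

\paragraph{Step 4: intersecting two batches.}
Let $q\ge3$. Apply \Cref{lem:filter} first to $V$ and then to $V[B]$. With constant probability, $(V[B])[B']$ contains $u_i$ and has size $O(n/(r^2p\rho^2))$. Applying~\eqref{eq:star} to (S3) gives
$$
\min\left\{1,\frac{r^3p\rho^2}n\right\}=O\left(\frac1{p^2\rho}\right).
$$
If the minimum is the second term, then $r^3(p\rho)^3=O(n)$, and~\eqref{eq:s2} gives
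\begin{equation}\label{eq:x9}
x^9\lesssim n/r^6 .
\end{equation}
Otherwise $\rho\gtrsim(p\rho)^2\gtrsim r^2x^6$, which means $x^{11}\lesssim Kn/r^6$. Multiplying by~\eqref{eq:x7} and taking square roots gives~\eqref{eq:x9} again.

Substituting~\eqref{eq:x7} and~\eqref{eq:x9} into $\rho=\sqrt{Knx}/r$ yields
$$
\rho\lesssim\min\left\{\frac{K^{3/7}n^{4/7}}{r^{10/7}},\ \frac{K^{1/2}n^{5/9}}{r^{4/3}}\right\}.
$$
Since $K\le k$ and $r\gtrsim\alpha k$, this proves the ratio in \Cref{thm:ub}.

\subsection{Running Time Analysis}

The algorithm computes all shortest paths and solves $O(\log^3n)$ linear programs of polynomial size. Each rounding is repeated $O(1)$ times in expectation. All other steps sample from, or scan, explicit sets of polynomial size. The expected running time is therefore polynomial. We have not tried to match the $\tilde O(n(n+|E|))$ time of~\cite{GWW}.

\section{Lower Bound}

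The lower bounds in \Cref{thm:few,thm:main} follow from the next theorem.

\begin{theorem}\label{thm:lb}
For all positive integers $\alpha,k$ with $\alpha k\le n$,
$$
\beta^*=\tilde\Omega\left(\max\left\{1,\ \frac{\sqrt n}{\alpha\sqrt k},\ \min\left(\frac{n^{4/7}}{\alpha^{10/7}k},\frac{n^{6/11}}{\alpha^{14/11}k^{8/11}}\right),\ \frac{n^{5/9}}{(\alpha k)^4}\right\}\right).
$$
If $\alpha k=2$, then $\beta^*=\tilde\Omega(n^{4/7})$.
\end{theorem}

Indeed, the minimum equals its first term exactly when $\alpha^{12}k^{21}\ge n^2$, and then it matches~\eqref{eq:main}. Otherwise the $5/9$ term of~\eqref{eq:main} exceeds the $6/11$ term by the factor $(n^2/(\alpha^{12}k^{21}))^{1/198}\le n^{1/99}$. The last term gives the factor $(\alpha k)^4$.

A graph with one edge gives $\beta^*\ge1$, and the second term is~\eqref{eq:tree}. The other bounds come from three versions of one construction.

\subsection{Construction}

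We round $q$ up to a power of two, which only helps the algorithm. The parameters $x,g,w,1/\delta$ are powers of two, and $x\ge\log^cn$ for a large constant $c$. There will be $K$ hidden sources. We put
$$\tau=gx,\qquad t=\lceil\tau/(K\delta)\rceil,\qquad p=q\delta .$$
The parameter $\eta$ is used only in the analysis.

\begin{center}
\begin{tabular}{l|ccccc}
\toprule
version & $g$ & $w$ & $\delta$ & $K$ & $\eta$\\
\midrule
I (independent) & $qx$ & $q\tau$ & $O(1/(q\tau x))$, fixed later & $k$ & $1$\\
II (families, $q=2$) & $x$ & $x^2$ & $1/x$ & $1$ & $1$\\
III (matrices) & $x$ & $x^3$ & $1/x^2$ & $1$ & $x^2$\\
\bottomrule
\end{tabular}
\end{center}
In all versions $w\ge\tau$, $t\ge\tau$, and $g\delta\le1$.

\paragraph{Gates, lists, and blocks.}
There are $\tau$ \emph{classes}. Each class has $\tau/\delta$ \emph{gates}, and each gate has $\tau$ \emph{slots}. For each class and each \emph{color} in $[x]$ there are $1/\delta$ \emph{blocks}, and each block has $x$ \emph{lists}. For each color, every gate independently joins one uniformly random list of its class and that color. Thus a gate lies in $x$ lists, and a list has $g$ gates on average.

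\paragraph{Sources.}
There are $U=w\tau^2/\delta$ \emph{sources}. Each occupies one slot, and hence has one gate, in every class. A slot holds $w$ sources on average. The placement depends on the version, and all random choices are independent and uniform.

\begin{enumerate}[label=\Roman*.,itemsep=0.2em]
\item Each source chooses a slot in each class.
\item The sources form $x^4$ \emph{families} of size $x^3$. Each family chooses a gate in each class. Each member of the family then chooses a slot of that gate.
\item The sources form $x^3$ \emph{copies} of the set of symmetric $3\times3$ matrices over $\mathbb F_x$. The classes are the vectors $a\in\{1\}\times\mathbb F_x^2$. Each copy has its own \emph{points} $(a,y)$, where $y\in\mathbb F_x^3$, and each point chooses a slot of class $a$. A source $M$ \emph{contains} the points $(a,Ma)$ of its copy and occupies their slots.
\end{enumerate}

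In version III, each point lies in $x^3$ sources. Let $a\ne a'$ be classes, and let $\nu\ne0$ be orthogonal to both. The symmetric matrices that annihilate $a$ and $a'$ are the multiples of $\nu\nu^{\mathsf T}$. So the sources that contain the points of $M$ in these two classes are the $x$ matrices $M+\lambda\nu\nu^{\mathsf T}$. They share their points in the $x$ classes orthogonal to $\nu$, and no two of them share any other point. We call these $x$ shared points a \emph{line}.

\paragraph{The graph.}
The graph consists of three complete binary trees, links between them, and pendant paths.
\begin{itemize}[itemsep=0.2em]
\item The \emph{main tree} $\cT$ has $U$ leaves. The gates form one of its levels. The slots of a gate are its descendants $\log_2\tau$ levels lower, labeled by bit strings in the usual way. Each slot has $w/\tau$ leaves below it.
\item The leaves of the \emph{source tree} are the sources. For each of its slots, a source has a \emph{source link} to one leaf below that slot. The sources of a slot are spread evenly over these leaves.
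\item The leaves of the \emph{block tree} are the blocks. A block has a \emph{block link} to every gate in its lists. It also has a \emph{tail}, which is a pendant path with $t$ edges.
\end{itemize}
The graph has $O(U+t\tau x/\delta)$ vertices. We will make this at most $n$ and pad with isolated vertices.

Links and tail edges have weight $1$. In the source and block trees, edges to left children have weight $1/n$ and edges to right children have weight $2/n$. Edges of $\cT$ have weight $1/n^2$. A fixed tiny perturbation makes shortest paths unique. A shortest path therefore minimizes the number of links first, then its length in the source and block trees, and then its length in $\cT$. In particular, a shortest path between two vertices of one tree stays in that tree. A shortest path that starts at a vertex of the source or block tree and leaves that tree does so at the leftmost leaf below its start.

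\paragraph{Capacities.}
The capacities are specified by a \emph{selector} at each gate, which names one of its slots, and by a set of \emph{hot} lists. We use the following terms.
\begin{itemize}[itemsep=0em]
\item A source is \emph{selected} at a gate if it occupies the slot named by the selector.
\item The \emph{cut edges} of a gate are the $\log_2\tau$ edges of $\cT$ that branch off the path from the gate down to its selected slot.
\item A block link is \emph{open} if it comes from a hot list, and \emph{closed} otherwise.
\item A block and its tail are \emph{good} if the block has a hot list.
\end{itemize}
Edges of lower rank in the following table have lower capacity.

\begin{center}
\begin{tabular}{c|l||c|l}
\toprule
rank & edges & rank & edges\\
\midrule
1 & edges of $\cT$ above the gates & 5 & tail edges\\
2 & cut edges & 6 & open links, other edges of $\cT$\\
3 & closed links & 7 & source links\\
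4 & edges of the block tree & 8 & edges of the source tree\\
\bottomrule
\end{tabular}
\end{center}

Within a rank, the capacities of tree edges increase with depth. On a good tail, capacities decrease away from the block. On any other tail, the $j$-th edge has lower capacity when $j$ is divisible by a higher power of two. Only $O(\log n)$ edges of such a tail are bottlenecks of paths from any one vertex. Each capacity is a fixed function of the edge and of its own state (cut or not, open or closed, good or not), and all values are distinct.

\paragraph{Capacity distribution.}
Choose a \emph{base selector} $s(m)$ independently and uniformly for each gate $m$. Choose $K$ independent uniform sources, called the \emph{plants}, and call their gates \emph{true}. The selector of a true gate is overwritten by the slot of its plant. A list is hot if it contains a true gate. If two plants share a gate, we call the outcome a \emph{conflict} and count both $\OPT_k$ and $\ALG_q$ as zero.

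An algorithm with ratio $\beta$ satisfies $\E[\OPT_k]\le\beta\,\E[\ALG_q]$ under this distribution. To bound $\E[\ALG_q]$ from above, we may assume that the algorithm is deterministic.

\subsection{Analysis}

\paragraph{Upper bound on $\E[\ALG_q]$.}
We describe what a query can learn by three kinds of \emph{moves}. To \emph{probe} a list is to learn whether it is hot.
\begin{itemize}[itemsep=0em]
\item A \emph{source move} reads the selectors of the gates of a source.
\item A \emph{gate move} reads the selector of a gate and probes its $x$ lists.
\item A \emph{block move} probes the $x$ lists of a block and reads the selectors of their gates.
\end{itemize}
The \emph{scope} of a move is the set of gates whose selectors it reads or which lie in a list it probes. The move \emph{touches} these gates. We first record the properties of the random construction that we need.

\begin{lemma}\label{lem:random}
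The following hold with high probability over the lists, the placement, and $s$. Here ``selected'' refers to the base selectors.
\begin{enumerate}[label=(P\arabic*),itemsep=0.2em]
\item Each list has $\Theta(g)$ gates. Each slot holds $\tilde O(w)$ sources. Each source is selected at $O(\log n)$ gates.
\item For every list $\cL$ and every move, the lists other than $\cL$ that the move probes contain $O(\log n)$ gates of $\cL$.
\item Let $\cL$ be a single gate, a list, or the scope of a source move, and let $\Sigma$ be a scope. The number of sources that are selected at a gate of $\cL$ and have another gate in $\Sigma$ is $\tilde O(|\cL|w\delta+\eta)$.
\item In version II, each gate belongs to $O(x)$ families, two families share $O(1)$ gates, and two sources share $O(\log n)$ slots.
\item In version III, for every line and every scope $\Sigma$, only $O(\log n)$ of the sources containing the line have a point off the line whose gate is in $\Sigma$.
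\end{enumerate}
\end{lemma}

\begin{proof}
Each count below is bounded by a Chernoff bound and a union bound over polynomially many choices. Properties (P1) and (P4) follow directly in this way. For the slot loads, note that a family has $O(x)$ members in any slot in version II, and a slot holds $O(\log n)$ points in version III. For (P4), two families share $1/x=n^{-\Omega(1)}$ gates in expectation.

For (P2), condition on the lists of the gate at which the move is made, if it is a gate move. Any other gate of the class lies both in $\cL$ and in another probed list with probability at most $(\delta/x)\delta$, since the two lists must have different colors. The expected count is at most $g\delta\le1$.

For (P3) and (P5), condition on the lists, on $s$, and on the placement of the at most two \emph{defining} sources whose scopes are $\cL$ or $\Sigma$. A scope has $O(\tau)$ gates. So if one uniform gate is chosen in each class, the expected number that fall in $\Sigma$ is $O(\delta)$.

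\emph{Version I.} Each non-defining source is counted independently, with probability $O(|\cL|(w/U)\delta)$. This gives (P3).

\emph{Version II.} The families of the defining sources contribute $O(|\cL|x)$ sources. Among the other families, the expected number with one gate in $\cL$ and another in $\Sigma$ is $O(x^4\cdot|\cL|x^{-3}\cdot\delta)=O(|\cL|)$. Each of them has $O(1)$ gates in $\cL$, and so contributes $O(x)$ sources. Since $w\delta=x$, this gives (P3).

\emph{Version III.} If $\Sigma$ has a defining source, call it $M'$. By symmetry, points $(a,y)$ and $(a',y')$ lie in a common source only if $a'^{\mathsf T}y=a^{\mathsf T}y'$. So a point $P=(a,y)$ shares a source with at most $x^2$ points of each other class. Apart from points of $M'$, only $O(\log n)$ of these fall in $\Sigma$, as $x^2\delta=1$. They account for $O(x\log n)$ sources containing $P$. The selected slots of $\cL$ hold $O(|\cL|\log n)$ points $P$, for a total of $\tilde O(|\cL|x)=\tilde O(|\cL|w\delta)$ sources. (This estimate holds for all $P$ and $\Sigma$ at once, and needs no conditioning on $\cL$.)

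It remains to count the sources that contain $P$ and another point of $M'$. Then $P$ lies in the copy of $M'$. The selected slots of $\cL$ hold $O(\log n)$ points of that copy: the source defining $\cL$ contributes $O(\log n)$ by (P1), and the expected number of others is at most $|\cL|x^{-3}\le1$. If $y\ne M'a$, then the class $a'$ of the second point satisfies $a'^{\mathsf T}(y-M'a)=0$. This leaves at most $x$ classes, and at most $x^2$ sources. If $y=M'a$, then the source contains one of the $x+1$ lines of $M'$ through $P$, which leaves $O(x^2)$ sources. This proves (P3).

For (P5), the sources $M+\lambda\nu\nu^{\mathsf T}$ have $x$ points in each class off the line, each belonging to only one of them. Apart from points of $M'$, only $O(\log n)$ of these fall in $\Sigma$. Finally, at most one of the sources shares a point off the line with $M'$. Indeed, suppose
$$(M'-M)a=\lambda\nu\nu^{\mathsf T}a,\qquad(M'-M)a'=\lambda'\nu\nu^{\mathsf T}a',$$
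where $\nu^{\mathsf T}a$ and $\nu^{\mathsf T}a'$ are nonzero. Since $M'-M$ is symmetric, $\lambda(\nu^{\mathsf T}a)(\nu^{\mathsf T}a')=\lambda'(\nu^{\mathsf T}a)(\nu^{\mathsf T}a')$. Hence $\lambda=\lambda'$.
\end{proof}

Fix lists and a placement for which these properties hold with high probability over $s$. This fixes the graph. All quantities below are polynomially bounded, so we may ignore the exceptional $s$. By (P1), a uniform source has any given gate with probability $\tilde O(\delta/\tau)$.

We say that a hot list \emph{owns} its open links, the tail of its block, and the path from that block to the root of the block tree. These are $O(t)$ edges.

\begin{lemma}\label{lem:sim}
For any selectors and hot lists, the answer to a query can be computed from one of the following, depending only on the query vertex:
\begin{enumerate}[label=(\roman*),itemsep=0em]
\item no move, one gate move, or one block move;
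\item a source move at some source $u$, followed by gate moves at the gates where $u$ is selected.
\end{enumerate}
In case (ii), the answer depends on a selector only through the length of its common prefix with the slot of $u$. The query reveals $\tilde O(\tau)$ edges, apart from closed links at the gates of its gate moves and edges owned by the hot lists it probes.
\end{lemma}

\begin{proof}
Let $z$ be the query vertex.

\noindent\textbf{Case 1: $z$ lies in $\cT$.}
Consider a path in $\cT$ starting at $z$. If it has an edge of rank 1, or has no cut edge, then its bottleneck is incident to its highest vertex, which is $z$ or an ancestor of $z$. Otherwise its bottleneck is a cut edge of the gate $m$ at or above $z$. This gives $O(\log n)$ edges, determined by the selector of $m$.

A path to the source tree has its bottleneck in $\cT$, unless it begins with a source link. In that case the link is the bottleneck, and $z$ has $\tilde O(\tau)$ such links.

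A path to the block tree or to a tail has its bottleneck in $\cT$ if it contains an edge of rank 1 or 2. Otherwise it leaves $\cT$ at $m$. If its link is closed, the link is the bottleneck. If its link is open, the block is good, and the rest of the path is owned by a hot list containing $m$. Hence a gate move at $m$ suffices. If $z$ is above the gates, no move is needed.

\noindent\textbf{Case 2: $z$ lies in the source tree.}
Paths within this tree give $O(\log n)$ fixed edges. Every other path goes to the leftmost leaf $u$ below $z$ and takes one of its $\tau$ links. It then continues as in Case 1, without another source link.

Suppose $u$ is not selected at a gate. The path from the corresponding leaf up to this gate contains a cut edge, located at the first bit where the selector differs from the slot of $u$. The shallower cut edges are determined by this position. The deeper cut edges and the block links can be reached only through this edge, and they have higher capacity. So only the position matters, and no gate move is needed there.

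\noindent\textbf{Case 3: $z$ lies in the block tree or on a tail.}
Let $b$ be the leftmost leaf below $z$, or the block of the tail. A path without links either stays in the tail of $b$, or has its bottleneck among $O(\log n)$ fixed edges of the block tree. The tail of $b$ contributes $O(\log n)$ edges unless it is good. Every other path takes one of the $O(\tau)$ links of $b$ and continues as in Case 1, without another block link. Hence a block move at $b$ suffices.
\end{proof}

A true gate has no closed links, and by (P1) a query makes $O(\log n)$ gate moves at other gates. Let $Z$ be the number of distinct hot lists probed. Then
\begin{equation}\label{eq:Z}
\ALG_q\lesssim q\tau+tZ .
\end{equation}

We first study a single plant. A \emph{player} is a deterministic adaptive strategy for making moves. We require that it make $\tilde O(q)$ moves whenever the selectors equal $s$, whatever lists are hot. By \Cref{lem:sim} and (P1), the algorithm defines a player. Consider the following events:
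\begin{itemize}[itemsep=0em]
\item $\cE_1$: some true gate is touched;
\item $\cE_1^+$: exactly one true gate is touched, and at least two hot lists are probed;
\item $\cE_2$: at least two true gates are touched.
\end{itemize}

\begin{lemma}\label{lem:game}
With one plant, every player satisfies
$$
\Pr[\cE_1]\lesssim p,\qquad\Pr[\cE_1^+]\lesssim\frac{pq}g,\qquad\Pr[\cE_2]\lesssim p^2+\frac{pq}g\left(p+\frac{q\eta}w\right).
$$
\end{lemma}

\begin{proof}
We compare the real run with three kinds of runs that use the selectors $s$. In $\cR_\emptyset$ no list is hot. In $\cR_\cL$ only the list $\cL$ is hot. In $\cR_m$ the hot lists are those containing the gate $m$. Order the touched gates by time, with a fixed order inside each move.

The real run follows $\cR_\emptyset$ until a true gate is touched. The run $\cR_\emptyset$ touches $\tilde O(q\tau)$ gates and is independent of the plant. This proves the first bound.

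Let $m(u)$ be the first gate of the source $u$ that $\cR_\emptyset$ touches, if there is one. Call $u$ \emph{live} if $s$ selects $u$ at $m(u)$. For a gate $m$ of $u$, neither the event $m(u)=m$ nor the real run with plant $u$ depends on $s(m)$. Hence, for every event $\cE\subseteq\cE_1$ of the real run,
\begin{equation}\label{eq:live}
\Pr[\cE]=\frac\tau U\,\E_s\big[\#\{\text{live }u\mid\cE\text{ occurs with plant }u\}\big],\qquad\frac\tau U=\frac\delta{\tau w}.
\end{equation}
Fix $s$. If the plant $u$ is live, then the real run makes the moves of $\cR_{m(u)}$, up to and including the first move that touches a second true gate.

Call $m$ \emph{exposed} if $\cR_m$ probes two lists containing $m$. The first of them, say $\cL$, is one of the $\tilde O(qx)$ lists probed by $\cR_\emptyset$. The second is probed by $\cR_\cL$. By (P2), there are $\tilde O(q^2x)$ exposed gates. If $\cE_1^+$ occurs for a live $u$, then $m(u)$ is exposed. There are $\tilde O(q^2xw)$ such sources, and~\eqref{eq:live} gives the second bound.

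If $\cE_2$ occurs for a live $u$, then $u$ is selected at $m=m(u)$ and has another gate in a scope of $\cR_m$. We count these sources with (P3), in three cases.
\begin{itemize}[itemsep=0.2em]
\item $\cR_m$ probes no list containing $m$. Then $\cR_m=\cR_\emptyset$, and $m$ is in the scope of one of its source moves. Summing over pairs of moves gives $\tilde O(q^2(\tau w\delta+\eta))$ sources.
\item $\cR_m$ probes exactly one list $\cL$ containing $m$. Then $\cR_m=\cR_\cL$, and $\cR_\emptyset$ probes $\cL$. Summing over $\cL$ and the moves of $\cR_\cL$ gives $\tilde O(q^2x(gw\delta+\eta))$ sources.
\item $m$ is exposed. Summing over $m$ and the moves of $\cR_m$ gives $\tilde O(q^3x(w\delta+\eta))$ sources.
\end{itemize}
The total is $\tilde O(q^2\tau w\delta+q^3x(w\delta+\eta))$, and~\eqref{eq:live} gives the third bound.
\end{proof}

\begin{lemma}\label{lem:Z}
We have $\E[Z]\lesssim Kp$ in versions I and II, and $\E[Z]\lesssim q^3p$ in version III.
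\end{lemma}

\begin{proof}
With one plant, $Z$ is at most $x$ times the number of touched true gates. In particular $Z\le\tau x$, and
\begin{equation}\label{eq:split}
\E[Z]\le\Pr[\cE_1]+x\Pr[\cE_1^+]+\E[Z\mathbf 1_{\cE_2}].
\end{equation}

\noindent\textbf{Version I.}
Here $g=qx$, $w=q\tau$, and $p=O(1/(\tau x))$. \Cref{lem:game} gives $\Pr[\cE_1^+]\lesssim p/x$ and $\Pr[\cE_2]\lesssim p/(\tau x)$. So every player has $\E[Z]\lesssim p$ with one plant.

With $k$ plants, define a player for plant $i$ by fixing the other plants. It simulates the algorithm, supplies the selectors and hot lists of the other plants itself, and omits gate moves at their gates, whose outcomes it knows. By (P1), it is a player.

Suppose there is no conflict, and consider a hot list probed in the real execution. If it is probed by a gate move at a gate of plant $i$, then player $i$ makes this move, and the list is hot for plant $i$. Otherwise every player makes the move, and the list is hot for some plant. So $Z$ is at most the sum of the counts of the $k$ players, and $\E[Z]\lesssim kp$.

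\noindent\textbf{Version II.}
Here $q=2$ and $p=2/x$. By \Cref{lem:game}, both $\cE_1^+$ and $\cE_2$ have probability $\tilde O(x^{-2})$. Unless a source move is made at the plant, (P1) and (P4) show that there are $O(\log n)$ moves, and so $Z\lesssim x$. By~\eqref{eq:split}, it suffices to show that a source move is made at the plant with probability $\tilde O(x^{-4})$.

For the first query, this probability is at most $1/U=x^{-7}$. The second query is a function of the first answer. So we must bound the probability of guessing the plant from one answer. If the first query makes no move, this is again $1/U$.

Suppose it makes a block move. The outcome $o$ consists of the values of certain selectors and at most one hot list. At most one of these selectors is overwritten. So, given any plant, a vector of values is at most $\tau$ times as likely as under the uniform distribution. The guess succeeds with probability at most
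$$
\frac1U\sum_o\max_u\Pr[o\mid u]\le\frac{\tau(x+1)}U=O(x^{-4}).
$$

In the other cases we show that, for fixed $s$, there are only $\tilde O(x^3)$ possible answers. The guess is then correct for $\tilde O(x^3)$ of the $x^7$ plants. The outcome of a gate move is determined by the true gate in its scope, if any, and also by the plant's slot if that gate is the one being read. This gives $O(\tau)$ outcomes.

Now let the query begin with a source move at $u$. Without a plant it would touch $\tilde O(\tau)$ gates, which belong to $\tilde O(x^3)$ families. Plants outside these families all give the same answer. The family of $u$ gives at most $x^3$ answers. Any other family determines the hot lists and shares $O(1)$ gates with $u$. By the prefix statement of \Cref{lem:sim}, it gives only $\log^{O(1)}n$ answers.

\noindent\textbf{Version III.}
\Cref{lem:game} gives $\Pr[\cE_1^+]\lesssim q^2x^{-3}$ and $\Pr[\cE_2]\lesssim q^3x^{-4}$. Call a point touched if its gate is touched. Let $\cE_3\subseteq\cE_2$ be the event that the touched points of the plant do not all lie on one line. We claim that
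$$\Pr[\cE_3]\lesssim(q/x)\Pr[\cE_2].$$

Fix $s$. For a line $\ell$, let $\cR_\ell$ be the run in which only the points of $\ell$ are planted: their slots are selected, and the lists containing their gates are hot. Suppose that $\cE_3$ occurs for a plant $u$, and let $\ell$ be the line through its first two touched points. The real run makes the moves of $\cR_\ell$, up to and including the first move that touches a point of $u$ off $\ell$. So $\cR_\ell$ touches two points of $\ell$ and a point of $u$ off $\ell$.

The run $\cR_\ell$ makes $\tilde O(q)$ moves other than gate moves at the gates of $\ell$, and those gate moves touch only the classes of $\ell$. By (P5), only $\tilde O(q)$ of the $x$ sources containing $\ell$ have a touched point off $\ell$. If this bound exceeds $x/2$, the claim is trivial. Otherwise at least $x/2$ of these sources have real run $\cR_\ell$. For each of them $\cE_2$ occurs, and its touched points determine $\ell$. Summing over the lines $\ell$ that arise in this way proves the claim.

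Outside $\cE_3$ we have $Z\le x^2$. Thus~\eqref{eq:split} gives
$$
\E[Z]\lesssim\frac q{x^2}+x\cdot\frac{q^2}{x^3}+x^2\cdot\frac{q^3}{x^4}+x^3\cdot\frac{q^4}{x^5}\lesssim\frac{q^4}{x^2}=q^3p .
$$
\end{proof}

Since $q\tau\le Kpt$, \Cref{lem:Z} and~\eqref{eq:Z} give $\E[\ALG_q]\lesssim Kpt$ in versions I and II, and $\E[\ALG_q]\lesssim q^3pt$ in version III.

\paragraph{Lower bound on $\OPT_k$ and conclusion.}
Suppose there is no conflict. Let $m$ be a gate of a plant $u$, and let $b$ be one of the $x$ blocks linked to $m$. The shortest path from $u$ to $b$ takes a source link, climbs through the selected slot to $m$, and takes an open link. All these edges have rank at least 6. The tail of $b$ has rank 5 and decreasing capacities, so $u$ reveals all of it. Thus each plant reveals $\tau x$ whole tails.

In version I, we have $k^2\delta=O(x^{-3})$. A conflict therefore has probability $\tilde O(k^2\delta)=o(1)$. The expected number of blocks shared by pairs of plants is $\tilde O(k^2\delta\tau x)=o(\tau x)$. So in all versions
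$$\E[\OPT_k]=\Omega(K\tau xt).$$
The ratio is thus $\tilde\Omega(\tau x/p)$ in versions I and II, and $\tilde\Omega(\tau x/(q^3p))$ in version III.

Version II has $O(x^7)$ vertices and ratio $\tilde\Omega(x^4)$. Taking $x=\Theta(n^{1/7})$ gives $\tilde\Omega(n^{4/7})$ for two queries. Version III has $O(x^9)$ vertices and ratio $\tilde\Omega(x^5/q^4)$. Taking $x=\Theta(n^{1/9})$ gives $\tilde\Omega(n^{5/9}/q^4)$.

For version I, choose powers of two
$$
x=\Theta\left(\min\left\{\left(\frac n{kq^6}\right)^{1/7},\left(\frac{kn}{q^6}\right)^{1/11}\right\}\right),\qquad\beta=\Theta\left(\frac{\sqrt{knx}}q\right).
$$
Up to a constant factor, $\beta$ is the minimum in \Cref{thm:lb}. If $x<\log^cn$, then~\eqref{eq:tree} already gives $\beta^*\gtrsim\beta$. Otherwise set $\delta=\tau x/(q\beta)$, so that $\tau x/p=\beta$. Since $\tau=qx^2$,
$$
q\delta\tau x=O\left(\frac{q^3x^{11/2}}{\sqrt{kn}}\right)=O(1),\qquad
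U=q^4x^3\beta=O(n),\qquad
\frac{t\tau x}\delta=O\left(\frac{q^2\beta^2}{kx}\right)=O(n).
$$
So $\delta$ meets the requirement of version I, and the graph has $O(n)$ vertices. Replacing $n$ by a small constant multiple of $n$ makes it fit. This proves \Cref{thm:lb}.

\end{document}
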